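\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{counterexample}[equation]{Counterexample}
\newtheorem*{thrm}{Theorem}

\newcommand{\mes}{\operatorname{mes}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathrm d}
\newcommand{\One}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\begin{document}

\title{Brownian local minima\\ and the back-and-forth method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsirelson proved that \emph{Brownian local minima} are distributed like an
\emph{unordered infinite sample}, as is every stationary random dense
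countable set with independent fragments. We give a short elementary proof.
Such sets have an extension property, and any two sets with this property
can be matched, point by point, by rejection sampling.
\end{abstract}

\section*{Introduction}

The local minimizers of a Brownian path form a dense countable set, and so do
the points of an infinite sample from the uniform distribution. Tsirelson
discovered that the two cannot be told apart once the order of the points is
forgotten (Theorem~\ref{th:brown} below).

\begin{thrm}
Some probability measure $P$ on the pairs
$(w,u)\in C[0,1]\times(0,1)^\infty$ has the following three properties:

(a) $w$ is a standard Brownian motion;

(b) the coordinates $u_1,u_2,\dots$ of $u$ are independent and uniform on
$(0,1)$;

(c) almost surely, the sequence $u_1,u_2,\dots$ lists the local minimizers of
$w$, each exactly once.
\end{thrm}

More generally, the distribution of an infinite sample is characterized by
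independence together with either stationarity or a hitting condition
(Theorems~\ref{th:hit}, \ref{th:stat}).

Three proofs are known to me, all due to Tsirelson. The first \cite{T1} is
specific to Brownian motion. It sweeps out a Poisson process in a strip by
random graphs, and relies on explicit conditional densities of the minimizers
and a mixing argument. The other two \cite{T2,T3} treat general random sets.
They keep the Poisson construction and add a duality theorem for measures with
given marginals (Kellerer's theorem \cite{Kel} in \cite{T3}), a study of
nonsingular pairs of $\sigma$-fields, and a measurable uniformization theorem.

None of these tools is needed here. We isolate an \emph{extension property}:
given finitely many points of the set, the other points hit a Borel set
depending on them if and only if it has positive measure. The property concerns
all finite tuples of points at once, so it applies to a tuple chosen in any
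way whatever. One rejection sampling lemma then allows either of two such sets
to imitate the next point of the other. Used in both directions, this lemma
replaces the duality theorem as well as the Poisson construction. Its explicit
formulas leave no measurable choice to be made.

The ingredients have a history. The plan follows the back-and-forth proof of
uniqueness of the countable random graph, see \cite{Ca}. The sampling rule is a
form of the filling scheme of Chacon and Ornstein \cite{CO} and Rost \cite{Ro},
also known as greedy rejection sampling \cite{HJMR}; Thorisson \cite{Th} builds
shift-couplings by a related exhaustion. From \cite[Sections 5, 6]{T3} I borrow
two ideas: using independence on an interval that avoids the points already
chosen, and taking the first unused point at every second step.

The proof is complete in Sections~\ref{s1}--\ref{s5} and uses no result of
\cite{T1,T2,T3}. Section~\ref{s6} is a supplement. It shows, in particular, that
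$u$ can be made a function of $w$. Statement numbers in \cite{T3} refer to the
arXiv version of January 2006.

\section{Random countable sets}\label{s1}

As in \cite{T3}, a \emph{random countable set} is a map
\[
\om\mapsto X(\om)=\{X_1(\om),X_2(\om),\dots\},
\]
where $X_k:\Om\to(0,1)$ are random variables; repetitions are allowed. We take
$\Om$ to be a standard Borel space with a probability measure and $X_k$ to be
Borel. Nothing is lost, since $\Om$ may be $(0,1)^\infty$ with the law of
$(X_k)_k$. We call $X$ \emph{dense} if it is a.s.\ dense in $(0,1)$. Lebesgue
measure is denoted by $\mes$.

\begin{definition}\label{d:same}
Random countable sets $X,Y$ are \emph{identically distributed} if the sequences
$(X_k)_k$ and $(Y_k)_k$ can be coupled so that $X=Y$ a.s. We call $X$
\emph{uniform} if it is distributed like the \emph{infinite sample}
$U=\{U_1,U_2,\dots\}$, the $U_k$ being independent and uniform on $(0,1)$.
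\end{definition}

For $z=(z_1,\dots,z_n)$ we write $t\notin z$ and $X\setminus z$, treating $z$ as
the set of its coordinates. For $B\subset(0,1)^n\times(0,1)$ we put
$B_z=\{t:(z,t)\in B\}$.

\begin{definition}\label{d:ext}
A random countable set $X$ has the \emph{extension property} if for every
$n\ge0$ and every Borel set $B\subset(0,1)^n\times(0,1)$, almost surely,
\begin{equation}\label{ext}
\text{for all } z\in X^n,\qquad
(X\setminus z)\cap B_z\ne\emptyset\iff\mes B_z>0 .
\end{equation}
\end{definition}

The exceptional null event may depend on $B$. For $n=0$ the tuple $z$ is empty,
and the requirement is the \emph{hitting condition}: for every Borel
$B\subset(0,1)$,
\begin{equation}\label{hit}
\PP(X\cap B\ne\emptyset)=
\begin{cases}0&\text{if }\mes B=0,\\ 1&\text{if }\mes B>0.\end{cases}
\end{equation}

Statement \eqref{ext} is a Borel condition on the sequence $(X_k)_k$, since its
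quantifiers run over indices, and it depends only on the set $X$. Hence
identically distributed sets satisfy it with the same probability. Taking $B$ to
be the whole space, we see that a set with the extension property is a.s.\
infinite.

\begin{lemma}\label{l:sample}
The infinite sample has the extension property.
\end{lemma}

\begin{proof}
Fix indices $k_1,\dots,k_n$ and condition on $z=(U_{k_1},\dots,U_{k_n})$. The
other $U_k$ are still independent and uniform, and a.s.\ they list
$U\setminus z$. They hit $B_z$ with probability $1$ if $\mes B_z>0$, and with
probability $0$ otherwise. There are only countably many choices of indices.
\end{proof}

\begin{counterexample}
Let $\xi$ be uniform on $(0,1)$. The set $(\xi+\Q)\cap(0,1)$ satisfies
\eqref{hit}, as noted in \cite[3.9, 9.2]{T3}. It violates \eqref{ext} for $n=1$
and $B=\{(z,t):t-z\in\Q\}$. So the case $n=0$ does not imply the others.
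\end{counterexample}

\section{Main lemma}\label{s2}

A \emph{selector} of $X$ is a random variable $T$ such that $T\in X$ a.s. It may
be defined on the product of $\Om$ and another probability space. Since
\eqref{ext} holds for all $z$ simultaneously, any tuple of selectors may be
substituted for $z$.

\begin{lemma}\label{l:main}
Let $X$ have the extension property, let $Z=(Z_1,\dots,Z_n)$ be a tuple of its
selectors ($n\ge0$), and let $\lambda$ be the law of $Z$. Put
$m=\lambda\times\mes$.

(a) For every selector $T$ and every event $A\subset\{T\notin Z\}$, the measure
$\PP\bigl(A,\,(Z,T)\in\cdot\,\bigr)$ is absolutely continuous with respect to
$m$.

(b) Let $\nu$ be a probability measure on $(0,1)^n\times(0,1)$, absolutely
continuous with respect to $m$, with first marginal $\lambda$. Then there is a
selector $T$ such that $(Z,T)$ has the law $\nu$.
\end{lemma}

\begin{proof}
(a) If $m(B)=0$ then $\mes B_Z=0$ a.s. By \eqref{ext}, a.s.\ no point of
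$X\setminus Z$ lies in $B_Z$.

(b) We inspect $X_1,X_2,\dots$ in turn, and accept a candidate with the largest
probability that does not overfill $\nu$. Below, $R_k$ is the event that nothing
is accepted before step $k$, and $g_k$ is the density of the part of $\nu$ not
yet filled. All densities are finite nonnegative Borel functions, taken with
respect to $m$.

Let $\theta_1,\theta_2,\dots$ be independent, uniform on $(0,1)$, and independent
of $(Z,X_1,X_2,\dots)$. Let $R_1$ be the sure event and $g_1$ the density of
$\nu$. Given $R_k$ and $g_k$, part (a) provides a density $f_k$ of the measure
$\PP\bigl(R_k,\,X_k\notin Z,\,(Z,X_k)\in\cdot\,\bigr)$. Put
\begin{gather*}
A_k=R_k\cap\{X_k\notin Z\}\cap\{\theta_kf_k(Z,X_k)\le g_k(Z,X_k)\},\\
R_{k+1}=R_k\setminus A_k,\qquad g_{k+1}=g_k-\min(f_k,g_k).
\end{gather*}
As $\theta_k$ is independent of $(Z,X_k,\One_{R_k})$, the measure
$\PP\bigl(A_k,\,(Z,X_k)\in\cdot\,\bigr)$ has the density
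$\min(f_k,g_k)=g_k-g_{k+1}$.

Let $R=\bigcap_kR_k$ and $g_\infty=\lim_kg_k$. Define $T=X_k$ on $A_k$, and
$T=X_1$ on $R$. Summing over $k$, we see that
$\PP\bigl(R^c,\,(Z,T)\in\cdot\,\bigr)$ has the density $g_1-g_\infty$. The first
marginal of $\nu$ is the law of $Z$, so subtraction gives
\begin{equation}\label{balance}
\PP(R,\,Z\in C)=\int_{C\times(0,1)}g_\infty\,\D m
\qquad\text{for all Borel } C\subset(0,1)^n.
\end{equation}
It suffices to show that $g_\infty=0$ $m$-almost everywhere, for then $\PP(R)=0$
and $(Z,T)$ has the density $g_1$.

Take $B=\{g_\infty>0\}$ and $C=\{z:\mes B_z>0\}$. On $B$ we have $f_k<g_k$ for
every $k$, since otherwise $g_{k+1}$ would vanish. By \eqref{ext}, almost surely
on $\{Z\in C\}$ some $k$ satisfies $X_k\notin Z$ and $(Z,X_k)\in B$. This
candidate is accepted unless an earlier one was. Thus $\PP(R,\,Z\in C)=0$, and by
\eqref{balance}, $g_\infty=0$ almost everywhere on $C\times(0,1)$. For
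$z\notin C$ we have $g_\infty(z,\cdot)=0$ almost everywhere by the definition of
$C$.
\end{proof}

\section{Back and forth}\label{s3}

\begin{theorem}\label{th:bf}
Let $X$ on $\Om$ and $X'$ on $\Om'$ both have the extension property. Then there
is a probability measure $P$ on $\Om\times\Om'$, whose marginals are the two
given measures, such that $X(\om)=X'(\om')$ for $P$-almost all $(\om,\om')$.
\end{theorem}

\begin{proof}
Enlarge each space by a doubly indexed array of independent uniform variables,
so that every use of Lemma~\ref{l:main}(b) gets a fresh row. We construct
selectors $Z_1,Z_2,\dots$ of $X$ and $Z'_1,Z'_2,\dots$ of $X'$ such that, for
each $n$, the tuples $(Z_1,\dots,Z_n)$ and $(Z'_1,\dots,Z'_n)$ have the same law
$\lambda_n$.

Suppose that $n\ge0$ selectors are constructed on each side. If $n$ is even, let
$Z_{n+1}$ be the first $X_k$ different from $Z_1,\dots,Z_n$. By
Lemma~\ref{l:main}(a), the law $\lambda_{n+1}$ of $(Z_1,\dots,Z_{n+1})$ is
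absolutely continuous with respect to $\lambda_n\times\mes$.
Lemma~\ref{l:main}(b), applied to $X'$ with $\nu=\lambda_{n+1}$, gives
$Z'_{n+1}$. If $n$ is odd, exchange the roles of $X$ and $X'$.

By induction, $X_k$ is among $Z_1,\dots,Z_{2k}$ and $X'_k$ is among
$Z'_1,\dots,Z'_{2k}$. Therefore
\[
X=\{Z_1,Z_2,\dots\},\qquad X'=\{Z'_1,Z'_2,\dots\}\qquad\text{a.s.},
\]
and the two infinite sequences have the same law $\Lambda$. Let $P_z$ be the
conditional law of $\om$ given $(Z_n)_n=z$, and $P'_z$ that of $\om'$ given
$(Z'_n)_n=z$. The measure $P=\int(P_z\times P'_z)\,\Lambda(\D z)$ has the
required marginals. For $\Lambda$-almost every $z$, both $X(\om)$ and $X'(\om')$
equal $\{z_1,z_2,\dots\}$ almost surely under $P_z\times P'_z$.
\end{proof}

\begin{corollary}\label{c:char}
A random countable set is uniform if and only if it has the extension property.
\end{corollary}

\begin{proof}
For `if', combine Lemma~\ref{l:sample} and Theorem~\ref{th:bf}. For `only if',
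combine Lemma~\ref{l:sample} and the remark after \eqref{hit}.
\end{proof}

\section{Independence and stationarity}\label{s4}

The two definitions below are those of \cite[4.2, 6.8]{T3}.

\begin{definition}
A dense random countable set $X$ satisfies the \emph{independence condition} if,
whenever $0=a_0<a_1<\dots<a_r=1$, it is distributed like a set $Y$ whose
fragments $Y\cap[a_{i-1},a_i)$, $i=1,\dots,r$, are listed by $r$ independent
random sequences.
\end{definition}

\begin{lemma}\label{l:ind}
The independence condition and \eqref{hit} imply the extension property.
\end{lemma}

\begin{proof}
Fix $n$ and $B$. Let $I=[a,b)$ with rational $0<a<b<1$. We claim that a.s.
\begin{equation}\label{local}
\text{for all } z\in(X\setminus I)^n,\qquad
X\cap I\cap B_z\ne\emptyset\iff\mes(I\cap B_z)>0 .
\end{equation}
Neither this claim nor \eqref{hit} is affected by passing to an identically
distributed set. So we may assume that $X\cap I$ and $X\setminus I$ are listed by
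two independent sequences. Condition on the second one. The sets $I\cap B_z$
become countably many nonrandom subsets of $I$, while the law of the first
sequence is unchanged. Applying \eqref{hit} to each of these sets proves the
claim.

Almost surely \eqref{local} holds for all such $I$. Given $z\in X^n$, the
intervals $I$ that contain no coordinate of $z$ form a countable family whose
union is $(0,1)\setminus z$. Taking the union over this family turns
\eqref{local} into \eqref{ext}.
\end{proof}

\begin{definition}
A dense random countable set $X$ is \emph{stationary} if, for $0<a<b<1$, the
distribution (in the sense of \ref{d:same}) of the rescaled fragment
$\{t\in(0,1):a+(b-a)t\in X\}$ depends only on $b-a$.
\end{definition}

For cyclic shifts the next statement appears in \cite[Prop.~1.10]{T2}. The
averaging over shifts is also used in \cite[proof of 6.9]{T3}.

\begin{lemma}\label{l:stat}
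A stationary dense random countable set satisfies \eqref{hit}.
\end{lemma}

\begin{proof}
By countable unions it suffices to treat $B\subset(\eps,1-\eps)$, where
$0<\eps<\frac12$. By stationarity, $p=\PP\bigl(X\cap(B+s)\ne\emptyset\bigr)$ is
the same for all $s\in(-\eps,\eps)$. Fubini's theorem gives
\[
2\eps p=\mathbb E\,\mes S,\qquad\text{where }\
S=(-\eps,\eps)\cap\bigcup_k(X_k-B).
\]
If $\mes B=0$ then $\mes S=0$, so $p=0$.

Let $\mes B>0$ and put $D=(-\eps,\eps)\setminus S$. The set $B+D\subset(0,1)$
misses the dense set $X$, so it contains no interval. The convolution
$\One_B*\One_D$ is continuous and vanishes outside $B+D$; hence it vanishes
everywhere (Steinhaus's argument). Its integral is $\mes B\cdot\mes D$. Thus
$\mes D=0$ a.s., and $p=1$.
\end{proof}

\section{Main results}\label{s5}

The three theorems of this section are Theorems 6.1, 6.9 and 6.11 of \cite{T3}.

\begin{theorem}\label{th:hit}
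Under the independence condition, a dense random countable set is uniform if and
only if it satisfies \eqref{hit}.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{c:char} and Lemma~\ref{l:ind}, recalling that \eqref{hit} is
the case $n=0$ of the extension property.
\end{proof}

\begin{theorem}\label{th:stat}
A stationary dense random countable set that satisfies the independence
condition is uniform.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:stat} and Theorem~\ref{th:hit}.
\end{proof}

One classical fact about Brownian motion is needed. On a given compact interval
the path a.s.\ has a unique minimizer, and this minimizer has the arcsine law,
rescaled to the interval \cite[Theorems 2.11 and 5.26]{MP}. In particular its law
has no atoms.

\begin{theorem}\label{th:brown}
The set $X(w)$ of local minimizers in $(0,1)$ of a Brownian path $w$ is uniform,
and the measure $P$ described in the Introduction exists.
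\end{theorem}

\begin{proof}
For $J=(a,b)\subset(0,1)$ let $M^J$ be the sequence of leftmost minimizers of $w$
on the intervals $[a+(b-a)p,\,a+(b-a)q]$, where $p<q$ run over the rationals of
$(0,1)$ in a fixed order. It is a Borel function of the increments of $w$ on $J$.
Almost surely each of these minimizers is unique and interior to its interval, so
it is a local minimizer. Conversely, a local minimizer in $J$ minimizes $w$ on one
of these intervals. Thus $M^J$ lists $X\cap J$ a.s.

Taking $J=(0,1)$, we see that $X$ is a dense random countable set, and that it
a.s.\ misses any given point. The sequences $M^J$ for disjoint intervals $J$ are
independent, which gives the independence condition. The law of $M^{(a,b)}-a$
depends only on $b-a$, which gives stationarity. By Lemmas~\ref{l:stat} and
\ref{l:ind}, $X$ has the extension property.

Now apply Theorem~\ref{th:bf} to $X$ on the Wiener space $\Om=C[0,1]$ and to the
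infinite sample on $\Om'=(0,1)^\infty$ (Lemma~\ref{l:sample}). This gives $P$.
Each minimizer is listed only once, because the $u_k$ are a.s.\ distinct.
\end{proof}

\section{Two supplements}\label{s6}

First, the Poisson lemma \cite[Lemma 1.2]{T3}, on which the earlier proofs rest,
is itself a consequence of Corollary~\ref{c:char}. The sequences occurring in it
are used in \cite[2.4]{T3} to define uniform sets, so that definition agrees with
ours.

\begin{corollary}
Suppose that each $X_k$ has a conditional density $h_k$ given
$X_1,\dots,X_{k-1}$, and that a.s.\ $\sum_kh_k(t)=\infty$ for almost all
$t\in(0,1)$. Then $X$ is uniform.
\end{corollary}

\begin{proof}
Fix $B$ and indices $k_1,\dots,k_n$, and let $z=(X_{k_1},\dots,X_{k_n})$. Since
joint densities exist, the other $X_k$ a.s.\ differ from the coordinates of $z$,
and a.s.\ miss $B_z$ on the event $\{\mes B_z=0\}$. For $k>\max_ik_i$,
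\[
\PP(X_k\in B_z\mid X_1,\dots,X_{k-1})=\int_{B_z}h_k(t)\,\D t .
\]
On $\{\mes B_z>0\}$ the sum of these conditional probabilities diverges a.s. By
L\'evy's conditional Borel--Cantelli lemma \cite[12.15]{Wi}, $X_k\in B_z$
infinitely often a.s.\ on that event. This proves \eqref{ext}.
\end{proof}

Second, the auxiliary randomness can be drawn from the set itself. I have not
seen the following statement in the literature.

\begin{theorem}
Under the assumptions of Theorem~\ref{th:bf} there is a measure preserving Borel
bijection $\Phi$, between subsets of full measure of $\Om$ and $\Om'$, such that
$X'(\Phi(\om))=X(\om)$. In particular, in the theorem of the Introduction $u$ and
$w$ can be made Borel functions of each other.
\end{theorem}

\begin{proof}
By a \emph{record} we mean a pair $V=(Z,L)$ of Borel functions on $\Om$ itself,
where $Z$ is a tuple of selectors and $L$ is a finite tuple of indicators.
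Lemma~\ref{l:main} and its proof remain valid with $V$ in place of $Z$ (and
$T\notin V$ meaning $T\notin Z$): apply \eqref{ext} to each value of $L$
separately.

For every record $V$ there is a uniform random variable $\theta$ on $\Om$,
independent of $V$. Indeed, let $T$ be the first $X_k\notin Z$. By
\ref{l:main}(a), the conditional distribution function $F(V,\cdot)$ of $T$ given
$V$ is a.s.\ continuous, so $\theta=F(V,T)$ will do. In the proof of
\ref{l:main}(b), $\theta_k$ need only be independent of the record
$\bigl((Z,X_k),(L,\One_{R_k})\bigr)$. Hence that lemma requires no enlargement of
$\Om$. The same holds for $\Om'$.

Choose sequences of Borel sets $E_j\subset\Om$ and $E'_j\subset\Om'$ that
separate points. Run the construction of Theorem~\ref{th:bf} with identically
distributed records $V=(Z,L)$ and $V'=(Z',L')$, inserting two extra moves after
its $j$-th step. In the first move, append $\One_{E_j}$ to $L$ and the indicator
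of $\{\theta'<q(V')\}$ to $L'$; here $q(V)=\PP(E_j\mid V)$, and $\theta'$ is
uniform and independent of $V'$. The records remain identically distributed. The
second move treats $E'_j$ symmetrically.

The complete records are Borel maps $\Psi$ and $\Psi'$ from $\Om$ and $\Om'$ to
$(0,1)^\infty\times\{0,1\}^\infty$. They are injective and have the same law. An
injective Borel map between standard Borel spaces has a Borel image and a Borel
inverse \cite[15.2]{Ke}. So $\Phi=(\Psi')^{-1}\circ\Psi$ is a measure preserving
bijection between sets of full measure. For almost all $\om$ we have
$X(\om)=\{Z_n(\om):n\ge1\}=\{Z'_n(\Phi(\om)):n\ge1\}=X'(\Phi(\om))$; discard the
remaining null set.
\end{proof}

\end{document}
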